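\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\newcommand{\hR}{\widehat{R}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\title{The simplicial formula for the Chern-Simons invariant from Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The invariant of Chern and Simons \cite{cs} assigns an element of $\C/\Z$ to a flat $\SL$-bundle over a closed oriented 3-manifold. For a hyperbolic structure, its imaginary part is proportional to the volume. J. Dupont \cite{du} expressed it through the dilogarithm up to a rational number, and W. Neumann \cite{neumann} removed the ambiguity for $\PSL$ by introducing flattenings. The formula was then extended in \cite{dz,gz,gtz}. These proofs go through the homology of the group made discrete and through Bloch groups.

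There are also geometric proofs. J. March\'e \cite{marche}, who allows arbitrary triangular holonomy on the boundary, builds a model connection on a doubly truncated tetrahedron. He shows that its integral is independent of the choices made, computes the variation of this integral with the shape, and finds the constant of integration from the 5-term relation. D. Freed and A. Neitzke \cite{fn} obtain the formula for unipotent boundary holonomy from an abelian spin Chern-Simons theory on a branched double cover.

In this article we prove March\'e's theorem, in the same generality, by integrating directly. The integrand is $a\wedge\d a$, where $a$ is the upper left entry of the connection. In a suitable gauge, Stokes' theorem moves the integral from the manifold to the 2-cells dual to the triangulation, then to the dual edges, then to the dual vertices:
$$a\wedge\d a\quad\leadsto\quad a_0\wedge a_1\quad\leadsto\quad \tfrac12(p\,\d q-q\,\d p)\quad\leadsto\quad\text{dilogarithm}.$$
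Each step is a short identity between scalar forms, and the gauge is obtained by extending complex-valued functions arbitrarily. No invariant of a single tetrahedron has to be defined or differentiated, and no constant remains to be determined. Neither group homology nor the 5-term relation is used.

Several ingredients are borrowed. The setting and the matrices $M_1,M_2,M_3$ below come from \cite{marche}, where a degenerate tetrahedron is also used, to fix the constant. Writing a flattening with logarithms of determinants is an idea of \cite{dz}. The form $a\wedge \d a$ is that of Godbillon and Vey \cite{gv}, and the repeated use of Stokes' theorem is a cellular version of Weil's descent \cite{weil}. The dilogarithm arises in local formulas for characteristic classes in \cite{gm} and \cite[\S1.7]{goncharov}. Parallel lines spread from the vertices, and the fact that unipotent directions do not contribute, are central in \cite{fn}. Our contribution is a gauge in which the descent is explicit and produces any prescribed flattening.

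Section 2 recalls the invariant. Sections 3 and 4 describe the local and global combinatorial data. The gauge is constructed in Section 5, and the theorem is stated and proved in Section 6.

\section{The Chern-Simons functional}

\subsection{Definition}
Let $M$ be a compact oriented 3-manifold. Maps and forms will be piecewise smooth: smooth on each closed cell of a subdivision, with the same pull-back to common faces. Stokes' theorem holds for them, since interior faces cancel. A flat connection is a matrix of complex 1-forms
$$\alpha=\mat{a&b\\c&-a},\qquad \d\alpha+\alpha\wedge\alpha=0.$$
A vector or a frame $\psi$ is \emph{parallel} if $\d\psi+\alpha\psi=0$. A map $g:M\to\SL$ acts by $\alpha^g=g^{-1}\alpha g+g^{-1}\d g$, and changes $\psi$ into $g^{-1}\psi$. With the normalization of \cite{marche}, the functional is
\begin{equation}\label{gv}
CS(\alpha)=-\frac1{24\pi^2}\int_M\tr\alpha^3=\frac1{4\pi^2}\int_M a\wedge\d a.
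\end{equation}
The second equality holds because $\tr\alpha^3=6\,a\wedge b\wedge c$ and $\d a=-b\wedge c$.

\subsection{Boundary conditions}\label{bord}
Consider triples $(P,s,l)$, where $P$ is a flat $\SL$-bundle on $M$, $s$ is a parallel line over $\partial M$ in the associated $\C^2$-bundle, and $l\in H^1(\partial M,\C)$ is a logarithm of the holonomy of $s$. A flat connection $\alpha$ which is upper triangular on $\partial M$ \emph{represents} the triple with $s=\C\oplus 0$ and $l=-[a]$. One sets $CS(P,s,l)=CS(\alpha)\in\C/\Z$.

We recall why this is well defined. Another representative has the form $\alpha^g$, where on $\partial M$ the map $g$ lies in the upper triangular group $B$ and has upper left entry $e^f$ for some function $f$. With $\theta=\d g\,g^{-1}$ one has
$$\tr(\alpha^g)^3=\tr\alpha^3+\tr\theta^3-3\,\d\tr(\alpha\wedge\theta).$$
On $\partial M$ the form $\tr(\alpha\wedge\theta)=2a\wedge\d f$ is exact. The form $\frac1{24\pi^2}\tr\theta^3$ has integral periods on $\SL$ and vanishes on $B$, where $g|_{\partial M}$ is null-homotopic. Its integral over $M$ is therefore an integer.

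\subsection{Parallel lines}
Suppose that the line spanned by the column vector $v_x=(1,\tau_x)$ is parallel over some cell, $x$ being a label. Then $\d v_x+\alpha v_x=a_xv_x$ for a 1-form $a_x$. The first row of this equation and the flatness of $\alpha$ give
\begin{equation}\label{one}
a_x=a+\tau_xb,\qquad \d a_x=0.
\end{equation}
If $v_y$ spans a second parallel line and $\det(v_x,v_y)=\tau_y-\tau_x=e^{\ell_{xy}}$, then $\tr\alpha=0$ gives
\begin{equation}\label{two}
\d\ell_{xy}=a_x+a_y.
\end{equation}

\section{Local data}

\subsection{The dilogarithm}
The surface $\boS=\{(p,q)\in\C^2: e^p+e^q=1\}$ covers $\C\setminus\{0,1\}$ through $e^p$. It is connected, as loops around $0$ and $1$ add $2i\pi$ to $p$ and $q$ respectively. Using principal branches, put
\begin{equation}\label{dilog}
\hR(p,q)=\tfrac12pq-q\log(1-e^q)-\Li_2(e^q).
\end{equation}
When $w=e^q$ crosses $(1,\infty)$ upwards, $\Li_2(w)$ jumps by $2i\pi\log w$ and $\log(1-w)$ by $-2i\pi$. Thus $\hR$ jumps by $2i\pi(q-\log w)\in4\pi^2\Z$. It defines a holomorphic map $\boS\to\C/4\pi^2\Z$, with
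\begin{equation}\label{dR}
\d\hR=\tfrac12(p\,\d q-q\,\d p).
\end{equation}
This is the extended Rogers dilogarithm of \cite{neumann,gz}. For $0<u<1$ one has $\hR(\log u,\log(1-u))=R(u)-\pi^2/6$, where $R(u)=\Li_2(u)+\frac12\log u\log(1-u)$.

\subsection{Flattenings}
Let $\Delta$ be a tetrahedron with vertices $0<1<2<3$.

\begin{definition}[\cite{marche}]
A \emph{flattening} of $\Delta$ assigns a complex number $L(xyzt)$ to each ordering of the vertices, in such a way that
\begin{itemize}
\item[-] $L(xyzt)=-L(yxzt)=-L(xytz)$;
\item[-] $L(xyzt)+L(xzty)+L(xtyz)=i\pi$ if $y<z<t$;
\item[-] $\exp L(xyzt)=\dfrac{(\tau_t-\tau_y)(\tau_z-\tau_x)}{(\tau_z-\tau_y)(\tau_t-\tau_x)}$ for some distinct $\tau_0,\dots,\tau_3\in\C P^1$.
\end{itemize}
Its \emph{parameters} are $(p,q)=(-L(0123),L(0312))\in\boS$.
\end{definition}

Write $L_{xy}=L(xyzt)$ when $x<y$ and $z<t$. The second condition reads
$$L_{01}-L_{02}+L_{03}=L_{13}-L_{01}-L_{12}=L_{12}-L_{02}+L_{23}=L_{13}-L_{03}-L_{23}=i\pi,$$
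and the solution of this system is
\begin{equation}\label{table}
\begin{gathered}
L_{01}=L_{23}=-p,\qquad L_{03}=L_{12}=q,\\
L_{02}=q-p-i\pi,\qquad L_{13}=q-p+i\pi.
\end{gathered}
\end{equation}

\subsection{Logarithmic configurations}\label{conf}
\begin{definition}
A \emph{logarithmic configuration} of a simplex with ordered vertices consists of complex numbers $\tau_x$ and $\ell_{xy}$ ($x\neq y$) such that $e^{\ell_{xy}}=\tau_y-\tau_x$, and $\ell_{yx}=\ell_{xy}+i\pi$ if $x<y$. On a tetrahedron it \emph{induces} the flattening
\begin{equation}\label{induce}
L(xyzt)=\ell_{xz}+\ell_{yt}-\ell_{xt}-\ell_{yz}.
\end{equation}
\end{definition}

For a triangle $x<y<z$, the pair $(\ell_{xy}-\ell_{xz},\ell_{yz}-\ell_{xz})$ lies in $\boS$. We denote by $\hR_{xyz}$ the value of $\hR$ at this pair. Together with $\tau_x$ and $\ell_{xz}$, the pair identifies the space of logarithmic configurations of a triangle with $\C^2\times\boS$, which is connected.

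\begin{proposition}\label{limit}
A flattening with parameters $(p,q)$ is induced by each member of a family of logarithmic configurations, defined for small $\eta>0$, such that as $\eta\to0$,
$$\hR_{123}\to\hR(p,q)\qquad\text{and}\qquad \hR_{023},\ \hR_{013},\ \hR_{012}\to0.$$
\end{proposition}
\begin{proof}
We send $\tau_0$ to infinity. With $(w_1,w_2,w_3)=(0,e^p,1)$, put
$$\tau_0=-\frac1\eta,\quad\delta_0=\log\eta,\qquad \tau_y=\frac{w_y}{1-\eta w_y},\quad\delta_y=\log(1-\eta w_y)\quad(y=1,2,3).$$
For $x<y$, a logarithm of $\tau_y-\tau_x$ is $\ell_{xy}=m_{xy}-\delta_x-\delta_y$, where $m_{12}=p$, $m_{23}=q$ and the other $m_{xy}$ are zero. The $\delta$'s cancel in \eqref{induce}, leaving the values \eqref{table}. The pair of the triangle $123$ tends to $(p,q)$. That of a triangle $0yz$ is $(O(\eta),\log\eta+O(1))$, so each term of \eqref{dilog} tends to $0$.
\end{proof}

\subsection{Frames}
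Given a logarithmic configuration, put $v_x=(1,\tau_x)$ and define matrices of $\SL$ by their columns:
\begin{gather*}
g_{xy}(\lambda)=\big(e^{-\lambda}v_x,\ e^{\lambda-\ell_{xy}}v_y\big),\\
g_{xyz}=g_{xy}(\lambda_{xyz}),\qquad\text{where }\lambda_{xyz}=\tfrac12(\ell_{xy}+\ell_{xz}-\ell_{yz}+i\pi).
\end{gather*}
These frames are related by the matrices
$$M_1=\mat{0&-i\\-i&0},\qquad M_2=\mat{-i&i\\0&i},\qquad M_3(L)=\mat{e^{-L/2}&0\\0&e^{L/2}}.$$

\begin{proposition}\label{frames}
With $L$ given by \eqref{induce}, one has
\begin{align*}
\lambda_{xyz}+\lambda_{yxz}&=\ell_{yx}+i\pi/2,& g_{xyz}&=g_{yxz}M_1\quad\text{if }x<y,\\
\lambda_{xyz}-\lambda_{xzy}&=i\pi/2,& g_{xyz}&=g_{xzy}M_2\quad\text{if }y<z,\\
\lambda_{xyz}-\lambda_{xyt}&=L(xyzt)/2,& g_{xyz}&=g_{xyt}M_3(L(xyzt)).
\end{align*}
\end{proposition}
\begin{proof}
The identities on the left follow from the definitions. They show that the matrices on the right have equal first columns. All determinants being $1$, it remains to see that the second columns are multiples of $v_y$. This is clear in the first and third lines. In the second, the sum of the columns of $g_{xzy}$ is a multiple of $v_x-\frac{\tau_y-\tau_x}{\tau_y-\tau_z}v_z$, whose determinant with $v_y$ is zero.
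\end{proof}

\section{Global data}

\subsection{Flattened triangulations}\label{flat}
A \emph{triangulation} $T$ presents $M$ as a finite union of tetrahedra truncated at their vertices and glued along their hexagonal faces, the small triangles forming $\partial M$. Self-identifications are allowed, and the components of $\partial M$ may have any genus. A \emph{branching} is an ordering of the vertices of each tetrahedron which is preserved by the gluings. We put $\epsilon_\Delta=1$ if the vectors from $0$ to $1,2,3$ form a positive basis for the orientation of $M$, and $\epsilon_\Delta=-1$ otherwise.

A \emph{flattening} of $T$ is a flattening of each tetrahedron such that, if $xyz_kz_{k+1}$ are the successive tetrahedra around an edge $xy$,
\begin{equation}\label{edge}
\sum_kL(xyz_kz_{k+1})=0.
\end{equation}

Its triple is defined in \cite[\S\S4.1, 5.3]{marche} as follows. For each face and each ordering $xyz$ of its vertices, mark a point $xyz\in\partial M$ on the side of the hexagon which cuts off $x$, close to the edge $xy$. Join these points by three types of edges, the first in the face and the other two in $\partial M$:
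$$\begin{array}{l|c|c}
\text{edge}&\text{holonomy}&\text{weight}\\\hline
xyz\to yxz\quad(x<y)&M_1&\\
xyz\to xzy\quad(y<z)&M_2&-i\pi/2\\
xyz\to xyt&M_3(L(xyzt))&-L(xyzt)/2
\end{array}$$
We say that $L$ \emph{represents} $(P,s,l)$ if there are frames of $P$ at the marked points, with first vector in $s$, in which the holonomies are those of the table, and if the value of $l$ on any edge loop in $\partial M$ is the sum of its weights. This determines the triple up to isomorphism. Indeed the graph is the 1-skeleton of a cell decomposition of $(M,\partial M)$, obtained by cutting out a prism around each edge of $T$.

\subsection{Dual cells}
Truncate each tetrahedron by requiring its barycentric coordinates to be at most $2/3$. To a subsimplex $\sigma$, associate the set where all the coordinates indexed by $\sigma$ equal the largest coordinate. These sets assemble into a point $\Delta^*$ for each tetrahedron, an arc $F^*$ for each face and a polygon $e^*$ for each edge of $T$. Their union is the dual spine $K$. The sets associated with vertices, which we call \emph{corners}, assemble into a collar $U=\partial M\times[0,1]$. Its end $\partial M\times\{0\}$ is $\partial M$, and its other end is attached to $K$ by the radial projection $r:\partial M\to K$. The collar and the cells are always taken before their boundaries are attached.

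Number the vertices of each $k$-simplex $0,\dots,k$ according to the branching. Orient $U$ like $M$, and the dual cells by the usual rule: $(0\dots k)^*$ has sign $(-1)^j$ in the boundary of $(0\dots\hat\jmath\dots k)^*$. For forms $\omega_\sigma$ on the $\sigma^*$, Stokes' theorem then reads
\begin{equation}\label{stokes}
\sum_{\dim\sigma=k-1}\int_{\sigma^*}\d\omega_\sigma=\sum_{\dim\sigma=k}\int_{\sigma^*}\sum_{j=0}^k(-1)^j\omega_{0\dots\hat\jmath\dots k}\qquad(k=1,2,3).
\end{equation}
For $k=1$ the left side is an integral over $U$, and $\omega$ is assumed to vanish on $\partial M$.

The point $\Delta^*$ has sign $\epsilon_\Delta$. To see this, start from the simplex spanned by the barycentres of $0,01,012,0123$, which has sign $\epsilon_\Delta$, and delete its first vertex three times. The rule contributes $(-1)^{1+2+3}=1$.

\section{The connection of a flattening}

\begin{proposition}\label{gauge}
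Let $L$ be a flattening of $T$, and choose on each tetrahedron a logarithmic configuration inducing $L$. The triple of $L$ is represented by a flat connection $\alpha$ with the following properties.
\begin{itemize}
\item[-] The parallel extension of $s$ to $U$ is spanned by $(1,\tau)$ for a function $\tau:U\to\C$. We write $\tau_x$ for its restriction to the corner at $x$.
\item[-] On each polygon $(xy)^*$ with $x<y$, the function $\tau_y-\tau_x$ has a continuous logarithm $\ell_{xy}$.
\item[-] At each point $\Delta^*$, the $\tau_x$ and $\ell_{xy}$ form the chosen configuration.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Arcs.} At the two ends of $F^*$ we are given logarithmic configurations of the triangle $F$. By Section \ref{conf} we can join them by a smooth path parametrized by $F^*$. Declare the frame $g_{xyz}$ parallel, that is, put $\alpha=-\d g_{xyz}\,g_{xyz}^{-1}$. By Proposition \ref{frames}, the six orderings of $F$ give the same $\alpha$.

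\emph{Polygons.} On the boundary of $(xy)^*$, the functions $\tau_x$ and $\ell_{xy}$ are now defined and continuous. The $k$-th side also carries the function $\lambda_{xyz_k}$, and the jump to the next side is $-L(xyz_kz_{k+1})/2$. The jumps add up to zero by \eqref{edge}. Hence there is a continuous function $\lambda$ on the boundary which differs from $\lambda_{xyz_k}$ by a constant on each side. Extend $\tau_x$, $\ell_{xy}$ and $\lambda$ to the polygon in any way, put $\tau_y=\tau_x+e^{\ell_{xy}}$, and declare $g_{xy}(\lambda)$ parallel. On each side this frame is $g_{xyz_k}$ times a constant matrix. So we have a flat connection $\alpha_K$ on $K$, for which the lines $\C v_x$ are parallel.

\emph{Collar.} The functions $\tau_x\circ r$ fit into a function $\bar\tau$ on $\partial M$, and $(1,\bar\tau)$ spans a parallel line for $r^*\alpha_K$. With $h\in[0,1]$ the collar coordinate, put on $U$
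$$\alpha=(r^*\alpha_K)^n,\qquad n=\mat{1&0\\(1-h)\bar\tau&1}.$$
This flat connection agrees with $\alpha_K$ at $h=1$. It has the parallel line spanned by $(1,h\bar\tau)$, so it is upper triangular at $h=0$. The three properties hold with $\tau=h\bar\tau$.

\emph{The triple.} On an arc, $e^{-\lambda_{xyz}}v_x$ is parallel, so $a_x=\d\lambda_{xyz}$. In each tetrahedron, extend $g_{xyz}$ from its arc as a parallel frame, and extend $\lambda_{xyz}$ to the corner at $x$ as a primitive of $a_x$. The matrix identities of Proposition \ref{frames} hold at the centre, hence throughout the tetrahedron. So the frames $g_\nu(\nu)$ at the marked points $\nu=xyz$, whose first vectors lie in $s$, give the required holonomies. Along a boundary edge $\nu\to\nu'$ we have $a=a_x$, and
$$-\int_\nu^{\nu'}a=\lambda_\nu(\nu)-\lambda_{\nu'}(\nu')+(\lambda_{\nu'}-\lambda_\nu).$$
The last bracket is constant, and equals the weight of the edge by Proposition \ref{frames}. The other terms cancel along a loop, so $l=-[a]$ is as required.
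\end{proof}

\section{Computation of the invariant}

\begin{theorem}\label{main}
Let $T$ be a branched triangulation of $M$ and let $(P,s,l)$ be represented by a flattening $L$ of $T$, with parameters $(p_\Delta,q_\Delta)$. Then
$$CS(P,s,l)=\frac1{4\pi^2}\sum_{\Delta\in T}\epsilon_\Delta\,\hR(p_\Delta,q_\Delta)\quad\text{in }\C/\Z.$$
\end{theorem}

\begin{remark}
This is Theorem 6.1 of \cite{marche} with its summands evaluated. In that paper $012$ is a positive face of a positive tetrahedron $0123$, which is our case $\epsilon_\Delta=-1$, and the summand is found to be the analytic continuation of $\frac1{4\pi^2}(\frac{\pi^2}6-R(u))$. Before evaluation, the summands there are the integrals of a model connection over the tetrahedra minus the prisms, and the statement amounts to the vanishing of the integral over the prisms. That is immediate from \eqref{gv}: on a prism the model has $a=f\omega$ with $f$ a function and $\omega$ a closed 1-form.

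Triples are described in \cite{marche} by $\PSL$-bundles which admit a lift, and the computation uses the lift given by $M_1,M_2,M_3$. We have kept this lift in the data because it matters modulo $\Z$: the two lifts of the trivial bundle over $\mathbb{R}P^3$ have invariants $0$ and $\frac12$.
\end{remark}

\subsection{Three applications of Stokes' theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ be as in Proposition \ref{gauge}. We start from \eqref{gv} and apply \eqref{stokes} for $k=1,2,3$.

\emph{From the collar to the polygons.} Since $\d a=-b\wedge c$, equation \eqref{one} gives
$$a\wedge\d a=a_x\wedge\d a=\d(a\wedge a_x).$$
The form $a\wedge a_x$ vanishes on $\partial M$, where $a_x=a$. On a polygon $(01)^*$, the forms $a_0-a$ and $a_1-a_0$ are both multiples of $b$, so $a\wedge(a_1-a_0)=a_0\wedge a_1$. Hence
$$4\pi^2CS(\alpha)=\sum_e\int_{e^*}a_0\wedge a_1.$$

\emph{From the polygons to the arcs.} By \eqref{two}, $2a_0\wedge a_1=\d\big(\ell_{01}(a_1-a_0)\big)$. On an arc $(012)^*$ put $p=\ell_{01}-\ell_{02}$ and $q=\ell_{12}-\ell_{02}$. Then \eqref{two} gives $\d p=a_1-a_2$ and $\d q=a_1-a_0$, so that
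$$\ell_{12}(a_2-a_1)-\ell_{02}(a_2-a_0)+\ell_{01}(a_1-a_0)=p\,\d q-q\,\d p.$$
Hence
$$4\pi^2CS(\alpha)=\sum_F\int_{F^*}\tfrac12(p\,\d q-q\,\d p).$$

\emph{From the arcs to the points.} By \eqref{dR} the last integrand is $\d\hR_{012}$. Hence, modulo $4\pi^2\Z$,
\begin{equation}\label{four}
4\pi^2CS(P,s,l)=\sum_\Delta\epsilon_\Delta\big(\hR_{123}-\hR_{023}+\hR_{013}-\hR_{012}\big).
\end{equation}
This holds for every choice of logarithmic configurations inducing $L$, and the left side does not depend on the choice. Take those of Proposition \ref{limit} and let $\eta\to0$.
\end{proof}

\subsection{An example: the 5-term relation}
Glue a tetrahedron to its mirror image by the identity of the faces, and give both the same flattening, with parameters $(p,q)$. Condition \eqref{edge} is $L(xyzt)+L(xytz)=0$, which holds, and Theorem \ref{main} gives $CS=0$. In \eqref{four}, use any logarithmic configuration inducing $L$ on the first tetrahedron, and the family of Proposition \ref{limit} on the second. In the limit,
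$$\hR_{123}-\hR_{023}+\hR_{013}-\hR_{012}=\hR(p,q).$$
This is the lifted 5-term relation for the points $\infty,\tau_0,\tau_1,\tau_2,\tau_3$, obtained here as a consequence of the proof.

\end{document}
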